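\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{question}{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Negative modes and umbilic hypersurfaces]{Negative modes of the Böhm metrics and the co-index of Einstein manifolds with umbilic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
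The stability of a positive Einstein metric is governed by the Lichnerowicz Laplacian on transverse traceless tensors. There is one eigenvalue at which the trace and divergence constraints degenerate. We use the explicit tensors that appear there to bound the spectrum of metrics which are not known explicitly.

We prove the conjecture of Gibbons, Hartnoll and Pope that all of Böhm's inhomogeneous metrics on spheres and products of spheres have a negative Lichnerowicz mode, and extend it to doubly warped metrics of every dimension. We also show that the co-index of a closed positive Einstein manifold of non-constant curvature is at least the number of disjoint closed totally umbilic hypersurfaces it contains, and that every closed positive Einstein warped product is unstable.
\end{abstract}
\maketitle

\section{Introduction}
Let $(M^n,g)$ be a closed connected Einstein manifold with $n\geq 4$ and $\Ric=(n-1)g$. This paper concerns the eigenvalue problem
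\begin{equation}\label{problem}
\Delta_L h=\nu h\;,\qquad \tr h=0\;,\qquad \dv h=0
\end{equation}
for the Lichnerowicz Laplacian on symmetric 2-tensors. Tensors satisfying the last two conditions are called transverse traceless, or TT.

Two thresholds for $\nu$ are of interest. The number of eigenvalues $\nu<2(n-1)$, counted with multiplicity, is the Einstein co-index. If it is positive, $g$ is called unstable. In that case $g$ is not a local maximum of the Yamabe functional and it is dynamically unstable under the Ricci flow (see \cite{Kro20} and the survey \cite{SS25}). A solution with $\nu<0$ is called a negative mode. By the criterion of Gibbons and Hartnoll \cite{GH02}, the Schwarzschild--Tangherlini black hole with horizon $M$ is unstable if \eqref{problem} has an eigenvalue below $(n-1)(9-n)/4$. For $n\leq 9$, a negative mode is therefore enough.

In \cite{Boh98}, Böhm found infinitely many Einstein metrics of the doubly warped form
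\begin{equation}\label{dw}
g=dt^2+a(t)^2g_{S^p}+b(t)^2g_{S^q}\;,\qquad p,q\geq 2\;,
\end{equation}
on each of $S^{p+q+1}$ and $S^{p+1}\times S^q$, in dimensions $5\leq n\leq 9$. Further examples are now known in dimensions $10$ to $13$ \cite{NW25,BH26,Wan26,Hua26}. Gibbons, Hartnoll and Pope \cite{GHP03} proved that the inhomogeneous Böhm metrics on $S^3\times S^2$ and $S^3\times S^3$ have negative modes, gave numerical evidence on $S^5$, and conjectured that the same holds for all of them. Our main result confirms this.

\begin{theorem*}[Thm. \ref{thmGHP}]
Let $g$ be an Einstein metric of the form \eqref{dw} on $S^{p+q+1}$ or $S^{p+1}\times S^q$, of any dimension. Unless $g$ is round or a product of round metrics, it has a negative mode.
\end{theorem*}

The approach comes from the work of Solé-Farré \cite{SF24} on the Hitchin index of the inhomogeneous nearly Kähler $S^3\times S^3$. The background there is also non-explicit. Solé-Farré observes that the constraints of the eigenvalue problem degenerate at one particular eigenvalue. This gives exact information on the orbit where two halves are matched, and the degenerate value becomes a barrier below which an eigenvalue must lie.

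For \eqref{problem}, the degenerate value is $\nu=n$. At this value, every local solution of $\Delta\psi=n\psi$ gives a local solution
$$D\psi=\nabla d\psi+\psi g$$
of \eqref{problem}. We find that these solutions can be matched continuously along any totally umbilic hypersurface. No symmetry is needed for this, and we obtain

\begin{theorem*}[Thm. \ref{thmumbilic}]
Suppose that $g$ does not have constant curvature, and that $M$ contains $j$ pairwise disjoint closed embedded totally umbilic hypersurfaces. Then \eqref{problem} has at least $j$ eigenvalues $\nu<n$. In particular, the co-index is at least $j$.
\end{theorem*}

Thus a single reflection symmetry makes such a metric unstable. For the metrics \eqref{dw}, the umbilic orbits are the critical points of $a/b$. We show that their number is exactly the number of invariant eigenvalues below $n$ (Thm. \ref{thmcount}).

To reach lower eigenvalues on a warped product, we apply $D$ to a different function $\psi$, namely the warping function times a first spherical harmonic of the fibre. The test tensor $-\psi^{-1}D\psi$ gives

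\begin{theorem*}[Thm. \ref{thmwarped}]
If $(M,g)$ is a warped product of closed manifolds, then \eqref{problem} has an eigenvalue $\nu<n-1$. In particular, $g$ is unstable.
\end{theorem*}

For the metrics \eqref{dw}, the quadratic form of $\Delta_L$ on this same tensor is minus the integral of a sum of squares, and this proves the conjecture.

The closest earlier results are the following. Verger \cite{Ver26} proved that the number of negative modes tends to infinity along each of Böhm's sequences, using their convergence to a sine cone. This gives the conjecture up to an unspecified finite set of metrics. Delay \cite{Del26} showed that the lowest eigenvalue tends to $-\infty$ along the sequence on $S^3\times S^2$; the value $\nu=n$ also appears there, as an exception in a simplicity theorem. Our arguments apply to each metric individually. They neither use nor recover these asymptotic statements. Batat, Hall and Murphy \cite{BHM21} proved that Einstein warped products are unstable under the Ricci flow when $n\leq 6$, and for some special families in higher dimensions, leaving the general case open. Ozuch \cite[Prop. 6.3]{Ozu26} used harmonic 2-forms to show that his static metrics on $\#_k(S^2\times S^2)$ are unstable. In physics, $D$ is familiar as the gauge operator of partially massless gravitons \cite{DN84}, and Theorem \ref{thmcount} resembles the count of negative modes of oscillating instantons in \cite{Lav06}.

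\section{The Lichnerowicz Laplacian and its degenerate value}
Throughout, $(M^n,g)$ is as in the introduction. We work in orthonormal frames and sum over repeated indices. Our signs are such that $\Delta=\nabla^*\nabla$ on functions, $(\dv h)_k=\nabla_ih_{ik}$, and
$$\nabla_i\nabla_j v_k-\nabla_j\nabla_i v_k=R_{ijkl}v_l\;,\qquad R_{ijkl}=g_{ik}g_{jl}-g_{il}g_{jk}+W_{ijkl}\;,$$
where $W$ is the Weyl tensor. Put $(\mathring Rh)_{jk}=R_{jikl}h_{il}$. Then $\Delta_L=\nabla^*\nabla+2(n-1)-2\mathring R$, and the associated bilinear form on the Sobolev space $H^1$ is
$$Q(h,k)=\int_M\langle\nabla h,\nabla k\rangle+2(n-1)\langle h,k\rangle-2\langle\mathring Rh,k\rangle\;.$$
We denote the $L^2$ product by $(h,k)$, and the component of $h$ in the $\nu$-eigenspace of $\Delta_L$ by $h_\nu$. On an Einstein manifold, the following identities of Lichnerowicz \cite{Lic61} hold:
\begin{equation}\label{commute}
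\begin{aligned}
\tr\Delta_Lh&=\Delta\tr h\;, &\qquad \dv\Delta_Lh&=\Delta_H\dv h\;,\\
\Delta_L(\psi g)&=(\Delta\psi)g\;, & \Delta_L\nabla d\psi&=\nabla d\Delta\psi\;.
\end{aligned}
\end{equation}
Here $\Delta_H=\nabla^*\nabla+(n-1)$ is the Hodge Laplacian on 1-forms. We need three standard consequences, the first of which is also used in \cite{Del26}.

\begin{lemma}\label{lemTT}
Let $h\in H^1$ be a non-zero symmetric 2-tensor.
\begin{enumerate}[label=(\roman*)]
\item If $Q(h,h)<0$, then $g$ has a negative mode.
\item If $\tr h=0$ and $Q(h,h)\leq c\,(h,h)$ with $c<n-1$, then \eqref{problem} has an eigenvalue $\nu\leq c$.
\item If $h$ is TT, then so is every $h_\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
The series $h=\sum h_\nu$ converges in $H^1$ and $Q(h,h)=\sum\nu\,(h_\nu,h_\nu)$. By \eqref{commute}, $\tr h_\nu$ and $\dv h_\nu$ are the components of $\tr h$ and $\dv h$ in the $\nu$-eigenspaces of $\Delta$ and $\Delta_H$. This gives $(iii)$. The other two claims follow because $\Delta\geq0$ and $\Delta_H\geq n-1$.
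\end{proof}

It is convenient to have a formula for $Q$ in which the curvature does not appear.

\begin{lemma}\label{lemQ}
For every $h\in H^1$,
$$Q(h,h)=\int_M|\nabla h|^2-2\,\nabla_ih_{jk}\nabla_jh_{ik}+2|\dv h|^2\;.$$
\end{lemma}
\begin{proof}
By density, we may take $h$ smooth. The Ricci identity gives
$$\nabla_i\nabla_jh_{ik}=\nabla_j(\dv h)_k+(n-1)h_{jk}-(\mathring Rh)_{jk}\;.$$
Pairing with $h_{jk}$ and integrating by parts, we get
$$\int_M(n-1)|h|^2-\langle\mathring Rh,h\rangle=\int_M|\dv h|^2-\nabla_ih_{jk}\nabla_jh_{ik}\;.\qedhere$$
\end{proof}

Suppose now that $\Delta\psi=\nu\psi$ on an open set. For constants $c_1,c_2$, the tensor $h=c_1\nabla d\psi+c_2\psi g$ satisfies $\Delta_Lh=\nu h$ and
$$\tr h=(nc_2-\nu c_1)\psi\;,\qquad \dv h=\big(c_2+(n-1-\nu)c_1\big)d\psi\;.$$
The two constraints on $(c_1,c_2)$ have determinant $\pm(n-1)(n-\nu)$. They degenerate exactly at $\nu=n$, where they select the operator $D\psi=\nabla d\psi+\psi g$.

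\begin{lemma}\label{lemD}
For any smooth function $\psi$ on an open subset of $M$,
\begin{enumerate}[label=(\roman*)]
\item $\tr D\psi=n\psi-\Delta\psi$ and $\dv D\psi=d(n\psi-\Delta\psi)$,
\item $\Delta_LD\psi=D\Delta\psi$,
\item $\nabla_i(D\psi)_{jk}-\nabla_j(D\psi)_{ik}=W_{ijkl}\nabla_l\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item $(i)$ follows from $\dv\nabla d\psi=-d\Delta\psi+(n-1)d\psi$, and $(ii)$ from \eqref{commute}. The left-hand side of $(iii)$ equals $R_{ijkl}\nabla_l\psi+g_{jk}\nabla_i\psi-g_{ik}\nabla_j\psi$, which is the right-hand side.
\end{proof}

\section{Matching along umbilic hypersurfaces}
In this section we assume that $g$ does not have constant curvature. By the Lichnerowicz--Obata theorem \cite{Oba62}, the first non-zero eigenvalue of $\Delta$ is then larger than $n$, so $\Delta-n$ is invertible on $C^\infty(M)$.

Let $\Sigma\subset M$ be a closed connected embedded hypersurface, possibly one-sided, with local unit normal $N$. Assume that it is totally umbilic, so $\nabla_XN=\kappa X$ for all $X$ tangent to $\Sigma$. The tensor
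$$E_\Sigma=W(N,\cdot\,,N,\cdot)$$
is tangential and does not depend on the sign of $N$.

\begin{lemma}\label{lemE}
The function $\kappa$ is locally constant. The tensor $E_\Sigma$ is TT for the induced metric $g_\Sigma$, and it does not vanish identically.
\end{lemma}
\begin{proof}
Since $\Ric(X,N)=0$, the traced Codazzi equation gives $(n-2)d\kappa=0$. The traced Gauss equation reads
\begin{equation}\label{gauss}
\Ric_\Sigma=(n-2)(1+\kappa^2)g_\Sigma-E_\Sigma\;.
\end{equation}
As $\tr E_\Sigma=0$, the scalar curvature of $\Sigma$ is constant, and the contracted Bianchi identity shows that $E_\Sigma$ is divergence-free. If $E_\Sigma\equiv0$, then $\Sigma$ is an umbilic Einstein hypersurface of positive Ricci curvature. By a theorem of Koiso \cite{Koi81}, this forces $g$ to have constant curvature. A proof is included in Appendix \ref{appendix}.
\end{proof}

Write $\partial_N$ for the normal derivative. For $X,Y$ tangent to $\Sigma$, we have
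\begin{subequations}\label{Dsplit}
\begin{align}
D\psi(X,Y)&=\nabla^\Sigma d\psi(X,Y)+(\psi+\kappa\,\partial_N\psi)\,g(X,Y)\;,\label{Dtan}\\
D\psi(X,N)&=X(\partial_N\psi-\kappa\psi)\;.
\end{align}
\end{subequations}
Call a function or tensor on $M\setminus\Sigma$ piecewise smooth if it is smooth up to $\Sigma$ from each side. Its jump $[\,\cdot\,]$ is its limit from the side into which $N$ points, minus its limit from the other side. In view of \eqref{Dsplit}, we impose the matching conditions
\begin{equation}\label{jump}
[\psi]=-\kappa\;,\qquad[\partial_N\psi]=1\;.
\end{equation}
They are unchanged when $N$ is replaced by $-N$.

\begin{lemma}\label{lempsi}
There is a unique piecewise smooth function $\psi_\Sigma$ which satisfies \eqref{jump} and solves $\Delta\psi=n\psi$ on $M\setminus\Sigma$.
\end{lemma}
\begin{proof}
The difference of two solutions is $C^1$. It is therefore a weak solution on all of $M$, and vanishes.

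For existence, let $\widetilde\Sigma$ be the unit normal bundle. Through the normal exponential map, a neighbourhood of $\Sigma$ is the quotient of $(-\varepsilon,\varepsilon)\times\widetilde\Sigma$ by the involution $(t,N)\mapsto(-t,-N)$. The equation $\Delta\chi=n\chi$ has a formal power series solution $\chi=-\kappa+t+\dots$ in $t$. By Borel's lemma, there is a smooth $\chi$ with these initial data such that $(\Delta-n)\chi$ vanishes to infinite order at $t=0$. Since $\kappa$ is odd under the involution, we may replace $\chi$ by its odd part. We may also multiply it by an even cut-off function equal to $1$ near $t=0$.

Now $\psi_0=\frac12\operatorname{sign}(t)\chi$ descends to a piecewise smooth function on $M\setminus\Sigma$ satisfying \eqref{jump}, and $(\Delta-n)\psi_0$ extends to a smooth function $r$ on $M$. Take $\psi_\Sigma=\psi_0-(\Delta-n)^{-1}r$.
\end{proof}

The tensor $D\psi_\Sigma$ solves \eqref{problem} with $\nu=n$ away from $\Sigma$. Its failure to do so along $\Sigma$ can be computed exactly.

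\begin{proposition}\label{propmatch}
The tensor $D\psi_\Sigma$ on $M\setminus\Sigma$ extends to a continuous TT tensor $h_\Sigma\in H^1$. For every $k\in H^1$,
\begin{equation}\label{defect}
Q(h_\Sigma,k)-n\,(h_\Sigma,k)=\int_\Sigma\langle E_\Sigma,k\rangle\;.
\end{equation}
\end{proposition}
\begin{proof}
Write $\psi=\psi_\Sigma$ and $h=D\psi$. By Lemma \ref{lemD}, $h$ is TT and $\Delta_Lh=nh$ on $M\setminus\Sigma$. The jumps \eqref{jump} are locally constant and $[\psi+\kappa\partial_N\psi]=0$. Hence, by \eqref{Dsplit}, the tangential and mixed components of $h$ do not jump. Neither does $h(N,N)$, because $h$ is trace-free. So $h$ is continuous and piecewise smooth. It follows that $h\in H^1$ and that its weak divergence is zero.

Let $X$ be tangent to $\Sigma$ and let $Z$ be any vector. Continuity of $h$ gives $[\nabla_Xh]=0$, and \eqref{jump} gives $[\nabla\psi]=N$. By Lemma \ref{lemD} $(iii)$,
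$$[\nabla_Nh](X,Z)=W(N,X,Z,N)=-E_\Sigma(X,Z)\;.$$
Both $[\nabla_Nh]$ and $E_\Sigma$ are symmetric and trace-free, so $[\nabla_Nh]=-E_\Sigma$. Cutting $M$ along $\Sigma$ and integrating by parts, we find
$$Q(h,k)-n\,(h,k)=-\int_\Sigma\langle[\nabla_Nh],k\rangle=\int_\Sigma\langle E_\Sigma,k\rangle\;.\qedhere$$
\end{proof}

This is enough to make $n$ a barrier.

\begin{theorem}\label{thmumbilic}
Suppose that $g$ does not have constant curvature, and let $\Sigma_1,\dots,\Sigma_j$ be pairwise disjoint closed connected embedded totally umbilic hypersurfaces. Then \eqref{problem} has at least $j$ linearly independent solutions with $\nu<n$. They can be chosen invariant under any given group of isometries that preserves each $\Sigma_i$.
\end{theorem}
\begin{proof}
By \eqref{Dtan}, the tangential part of $h_{\Sigma_l}$ along $\Sigma_i$ is the sum of an intrinsic Hessian and a multiple of $g_{\Sigma_i}$. (For $l=i$, use the one-sided limit of $\psi_{\Sigma_i}$, a function on $\widetilde\Sigma_i$.) By Lemma \ref{lemE}, it is $L^2(\Sigma_i)$-orthogonal to $E_{\Sigma_i}$. Therefore \eqref{defect} shows that
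$$Q(h,h)-n\,(h,h)=0\qquad\text{for every }h=\sum_ic_ih_{\Sigma_i}\;,\quad c\in\R^j\;.$$

Consider the linear map $c\mapsto\sum_{\nu<n}h_\nu$. By Lemma \ref{lemTT} $(iii)$, it takes values in the span of the solutions of \eqref{problem} with $\nu<n$. We claim that it is injective. If $c$ lies in its kernel, then $\sum_{\nu\geq n}(\nu-n)(h_\nu,h_\nu)=0$, so $\Delta_Lh=nh$ on $M$. By \eqref{defect},
$$\sum_ic_i\int_{\Sigma_i}\langle E_{\Sigma_i},k\rangle=0$$
for every smooth $k$. Choose $k$ equal to $E_{\Sigma_i}$ on $\Sigma_i$ and to zero on the other hypersurfaces. Since $E_{\Sigma_i}\not\equiv0$, we get $c_i=0$, which proves the claim.

Finally, an isometry preserving $\Sigma_i$ preserves $\psi_{\Sigma_i}$, by uniqueness, and it commutes with the spectral projections.
\end{proof}

The components of the fixed point set of an isometry are closed, embedded and totally geodesic. Since $n<2(n-1)$, we deduce

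\begin{corollary}
A closed positive Einstein manifold with a non-trivial isometry that fixes a hypersurface pointwise either has constant curvature or is unstable.
\end{corollary}

\section{Einstein warped products}\label{secwarped}
Let $M=B\times F$ and $g=g_B+f^2g_F$, where $B$ and $F$ are closed manifolds of positive dimension and $f>0$ is a function on $B$. Put $p=\dim F$. The Einstein equations are (cf. \cite[Cor. 9.107]{Bes87})
\begin{subequations}\label{warpedeq}
\begin{align}
\Ric_B-p\,f^{-1}\nabla^Bdf&=(n-1)g_B\;,\label{baseeq}\\
\Ric_F&=\big(-f\Delta_Bf+(p-1)|df|^2+(n-1)f^2\big)g_F\;.\label{fibreeq}
\end{align}
\end{subequations}
The coefficient in \eqref{fibreeq} must be constant, and it is positive at a minimum of $f$. Thus $p\geq2$, and we can rescale $g_F$ and $f$ so that $\Ric_F=(p-1)g_F$. Define
\begin{equation}\label{testtensor}
S=-\frac{\nabla^Bdf}{f}-g_B\;,\qquad x=\frac{1-|df|^2}{f^2}-1\;,\qquad h^f=S+x\,f^2g_F\;.
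\end{equation}

\begin{remark}
By \eqref{baseeq}, $S$ is a linear combination of $\Ric_B$ and $g_B$. In this sense $h^f$ is a relative of the Ricci variation of \cite{BHM21}.
\end{remark}

Let $\xi=d\log f$, which we identify with its dual vector field. Equation \eqref{fibreeq} is equivalent to $\tr S+(p-1)x=0$. From this, and by differentiating $x$, we get
\begin{equation}\label{basic}
\tr h^f=x\;,\qquad\Delta\log f=n-1-\frac{p-1}{f^2}\;,\qquad h^f(\xi,\cdot)=x\,\xi+\tfrac12dx\;,
\end{equation}
where $\Delta$ is the Laplacian of $M$.

\begin{proposition}\label{propwarped}
The tensor $h=h^f$ satisfies
$$Q(h,h)=\int_M\Big(n-1-\frac{p-1}{f^2}\Big)\big(|h|^2-x^2\big)-\frac12|dx|^2\;.$$
\end{proposition}

We begin with the case of a round fibre, where $h^f$ can be expressed through $D$.

\begin{lemma}\label{lemround}
If $F$ is the unit sphere $S^p$, then $h=h^f$ satisfies
$$\dv h=\tfrac12dx\;,\qquad\Delta_Lh=2\nabla_\xi h-\nabla dx-dx\otimes\xi-\xi\otimes dx\;.$$
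\end{lemma}
\begin{proof}
Let $\phi$ be the restriction to $S^p$ of a linear function, so that $\nabla^Fd\phi=-\phi g_F$, and put $\psi=f\phi$. The mixed components of the Hessian of $\psi$ vanish, and
$$\nabla d\psi=\phi\,\nabla^Bdf-f\phi\,(1-|df|^2)\,g_F\;.$$
In other words, $D\psi=-\psi h$. Taking the trace gives $\Delta\psi=(n+x)\psi$. Items $(i)$ and $(ii)$ of Lemma \ref{lemD} now become
\begin{align*}
\psi\dv h+h(\nabla\psi,\cdot)&=\psi\,dx+x\,d\psi\;,\\
\psi\Delta_Lh-2\nabla_{\nabla\psi}h+(n+x)\psi h&=(n+x)\psi h-\psi\nabla dx-dx\otimes d\psi-d\psi\otimes dx\;.
\end{align*}
Given a point of $M$, choose $\phi$ with $\phi=1$ and $d\phi=0$ there. Then $d\psi=\psi\xi$ at that point. The result follows on dividing by $\psi$ and using \eqref{basic}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propwarped}]
Let $i,j,l$ be base indices and $r,s$ fibre indices. Up to symmetry, the only non-zero components of $\nabla h$ are
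$$\nabla_ih_{jl}=\nabla^B_iS_{jl}\;,\qquad\nabla_ih_{rs}=(\nabla_ix)\,\delta_{rs}\;,\qquad\nabla_rh_{si}=(S_{ij}\xi_j-x\xi_i)\,\delta_{rs}\;.$$
By Lemma \ref{lemQ}, each side of the claimed identity is $\vol(F)$ times a number depending only on $(B,g_B,f,p)$. Replacing $F$ by the unit sphere preserves \eqref{warpedeq}, so we may assume $F=S^p$. By Lemma \ref{lemround} and \eqref{basic},
\begin{align*}
Q(h,h)&=\int_M\xi\big(|h|^2\big)+\langle dx,\dv h\rangle-2h(\xi,\nabla x)\\
&=\int_M\xi\big(|h|^2-x^2\big)-\tfrac12|dx|^2=\int_M\big(|h|^2-x^2\big)\Delta\log f-\tfrac12|dx|^2\;.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thmwarped}
On a warped product as above, \eqref{problem} has an eigenvalue
$$\nu\leq n-1-\frac{p-1}{\max f^2}<n-1\;.$$
In particular, every closed Einstein warped product of positive scalar curvature is unstable.
\end{theorem}
\begin{proof}
Let $c=n-1-(p-1)/\max f^2$. It is the maximum of $\Delta\log f$, so $c\geq0$. Let $h=h^f$ and let $h^\circ=h-\frac xng$ be its trace-free part. By \eqref{commute}, $Q(h^\circ,h^\circ)=Q(h,h)-\frac1n\int_M|dx|^2$. Moreover,
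$$0\leq|S|^2+(p-1)x^2=|h|^2-x^2\leq|h^\circ|^2\;.$$
Proposition \ref{propwarped} therefore gives $Q(h^\circ,h^\circ)\leq c\,(h^\circ,h^\circ)$. At a minimum of $f$ the tensor $S$ is negative definite, so $h^\circ\not\equiv0$. We conclude by Lemma \ref{lemTT} $(ii)$.
\end{proof}

\section{The eigenvalue problem in the cohomogeneity one setting}
Let $p,q\geq2$ and $n=p+q+1$, and let $(F^q,g_F)$ be a closed manifold with $\Ric_F=(q-1)g_F$. We say that $(M,g)$ is doubly warped if it is the smooth completion of
$$g=dt^2+a(t)^2g_{S^p}+b(t)^2g_F\qquad\text{on }(0,\ell)\times S^p\times F\;,$$
where exactly one of the two factors collapses at each end. The factor $S^p$ collapses at $t=0$. At $t=\ell$, either $S^p$ collapses again and $M=S^{p+1}\times F$, or $F$ is the unit sphere and collapses, and $M=S^n$. The functions $a,b$ are smooth on $[0,\ell]$. About each endpoint, the collapsing one is odd with derivative $\pm1$, and the other is even and positive. Taking $F=S^q$ gives the metrics \eqref{dw}.

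Set $\alpha=a'/a$ and $\beta=b'/b$. The Einstein equations in the directions of $\partial_t$ and of $S^p$ are
\begin{subequations}\label{ODE}
\begin{align}
p\frac{a''}{a}+q\frac{b''}{b}&=-(n-1)\;,\label{ODE0}\\
\frac{a''}{a}+q\alpha\beta-(p-1)\frac{1-a'^2}{a^2}&=-(n-1)\;.\label{ODE1}
\end{align}
\end{subequations}

\begin{example}[The standard solutions]\label{standard}
The round sphere has $a=\sin t$ and $b=\cos t$. The Riemannian product of a round $S^{p+1}$ with $F$ has $b$ constant and $a=\omega^{-1}\sin\omega t$, where $\omega^2=(n-1)/p$.
\end{example}

For functions $u,v,w$ of $t$, we write $h=(u,v,w)$ for the tensor $u\,dt^2+v\,a^2g_{S^p}+w\,b^2g_F$, and we set
\begin{equation}\label{defA}
A_1=\alpha(u-v)\;,\qquad A_2=\beta(u-w)\;.
\end{equation}
Let $e_0=\partial_t$, let $e_i$ be tangent to $S^p$ and let $e_r$ be tangent to $F$. With no summation, the non-zero components of $\nabla h$ are
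\begin{equation}\label{nabla}
\begin{gathered}
\nabla_0h_{00}=u'\;,\qquad\nabla_0h_{ii}=v'\;,\qquad\nabla_0h_{rr}=w'\;,\\
\nabla_ih_{0i}=\nabla_ih_{i0}=A_1\;,\qquad\nabla_rh_{0r}=\nabla_rh_{r0}=A_2\;.
\end{gathered}
\end{equation}
In particular, $\dv h=(u'+pA_1+qA_2)\,dt$.

\begin{lemma}\label{lemQ1}
If $h=(u,v,w)\in H^1$, then
\begin{multline*}
Q(h,h)=\int_M-u'^2+p(v'-2A_1)^2+q(w'-2A_2)^2\\
-4pA_1^2-4qA_2^2+2(u'+pA_1+qA_2)^2\;.
\end{multline*}
\end{lemma}
\begin{proof}
By \eqref{nabla},
\begin{align*}
|\nabla h|^2&=u'^2+p(v'^2+2A_1^2)+q(w'^2+2A_2^2)\;,\\
\nabla_ih_{jk}\nabla_jh_{ik}&=u'^2+p(2v'A_1+A_1^2)+q(2w'A_2+A_2^2)\;,
\end{align*}
where the indices now run over the whole frame. Substitute these into Lemma \ref{lemQ}.
\end{proof}

\subsection*{Counting eigenvalues below the degenerate value}
For the rest of this section $F=S^q$, so $G=\SO(p+1)\times\SO(q+1)$ acts with cohomogeneity one. The $G$-invariant symmetric 2-tensors are those of the form $(u,v,w)$. Set
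$$\sigma=\alpha-\beta\;,\qquad H=\frac{p\alpha+q\beta}{n-1}\;,\qquad V=a^pb^q\;,\qquad\gamma=\frac{pq}{n-1}\;.$$
Then $V'=(n-1)HV$, and \eqref{ODE0} becomes
\begin{equation}\label{riccati}
H'+H^2+1=-\frac{\gamma\sigma^2}{n-1}\;.
\end{equation}
A principal orbit is umbilic exactly when $\sigma=0$, that is, at a critical point of $a/b$. These critical points are non-degenerate (cf. \cite[Lemma 4.2]{Boh98}). Indeed, the round metric has none. For any other metric, $\sigma=\sigma'=0$ on an orbit $\Sigma$ would give $a''/a=b''/b=-1$ there, so $E_\Sigma=0$, contradicting Lemma \ref{lemE}. Since $|\sigma|\to\infty$ at both ends, there are finitely many.

A trace-free tensor $h=(u,v,w)$ is determined by $u$ and $\theta=v-w$, through
\begin{equation}\label{uv}
u-v=\frac{nu-q\theta}{n-1}\;,\qquad u-w=\frac{nu+p\theta}{n-1}\;.
\end{equation}
In these variables, the inner product and the condition $\dv h=0$ read
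\begin{equation}\label{constraint}
\langle h,\tilde h\rangle=\frac n{n-1}u\tilde u+\gamma\theta\tilde\theta\;,\qquad u'+nHu=\gamma\sigma\theta\;.
\end{equation}

\begin{proposition}\label{proppositive}
Let $h$ be a smooth invariant TT tensor for which $\theta$ vanishes at every zero of $\sigma$. Then $Q(h,h)\geq n\,(h,h)$.
\end{proposition}
\begin{proof}
The tensor $\tilde h=\Delta_Lh-nh$ is again invariant and TT. We first compute its component $\tilde u$. By \eqref{nabla} and \eqref{ODE0},
\begin{align*}
(\nabla^*\nabla h)_{00}&=-u''-(n-1)Hu'+2p\alpha^2(u-v)+2q\beta^2(u-w)\;,\\
2(n-1)u-2(\mathring Rh)_{00}&=-2p\frac{a''}a(u-v)-2q\frac{b''}b(u-w)\;.
\end{align*}
Adding these and using \eqref{uv}, we get
$$(\Delta_Lh)_{00}=-u''-(n-1)Hu'-2nH'u+2\gamma\sigma'\theta\;.$$
We eliminate $u''$ and $u'$ with \eqref{constraint}, and then apply \eqref{riccati}. This yields
$$\tilde u=\gamma\Big(\frac n{n-1}\sigma^2u+\sigma'\theta-\sigma\theta'+H\sigma\theta\Big)\;.$$
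The zeros of $\sigma$ are simple, so $\zeta=\theta/\sigma$ is smooth on $(0,\ell)$. Thus $\tilde u=\gamma\sigma^2Z$, where $Z=\frac n{n-1}u-\zeta'+H\zeta$. Applying \eqref{constraint} to $\tilde h$, we obtain
$$V\langle h,\tilde h\rangle=V\Big(\frac n{n-1}u\tilde u+\zeta(\tilde u'+nH\tilde u)\Big)=(V\zeta\tilde u)'+\gamma V\sigma^2Z^2\;.$$
At both ends, $V$ and $\zeta$ tend to zero while $\tilde u$ stays bounded. Integrating over $(0,\ell)$ gives $(h,\tilde h)\geq0$.
\end{proof}

\begin{theorem}\label{thmcount}
Let $g$ be an Einstein metric of the form \eqref{dw} on $S^{p+q+1}$ or $S^{p+1}\times S^q$, and let $j$ be the number of critical points of $a/b$ in $(0,\ell)$. On $G$-invariant tensors, \eqref{problem} has exactly $j$ eigenvalues $\nu<n$, counted with multiplicity.
\end{theorem}
\begin{proof}
If $j>0$, the metric does not have constant curvature, and Theorem \ref{thmumbilic} gives at least $j$ such eigenvalues. If there were more than $j$, some non-zero combination $h$ of the eigentensors would have $\theta=0$ at all $j$ zeros of $\sigma$. It would also satisfy $Q(h,h)<n\,(h,h)$, contradicting Proposition \ref{proppositive}.
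\end{proof}

\section{Negative modes of the Böhm metrics}
We return to a doubly warped Einstein manifold with arbitrary $F$. Away from the two ends, it is a warped product with fibre $S^p$ and warping function $f=a$. The tensor \eqref{testtensor} is $h^a=(y,x,z)$, where
$$y=-\frac{a''}a-1\;,\qquad x=\frac{1-a'^2}{a^2}-1\;,\qquad z=-\alpha\beta-1\;.$$
Equation \eqref{ODE1} becomes the linear constraint
\begin{equation}\label{linear}
y+(p-1)x+qz=0\;.
\end{equation}
Since $a$ vanishes at $t=0$, we do not rely on Section \ref{secwarped} and argue directly. For the tensor $h^a$, the quantities \eqref{defA} are $A_1=\alpha(y-x)$ and $A_2=\beta(y-z)$.

\begin{lemma}\label{lembianchi}
The tensor $h^a$ belongs to $H^1$, and
$$x'=2A_1\;,\qquad qz'=qA_2-(p-1)A_1\;,\qquad y'=-(p-1)A_1-qA_2\;.$$
\end{lemma}
\begin{proof}
Differentiating $x$ gives $x'=2\alpha(y+1)-2\alpha(x+1)=2A_1$. Next, $\alpha'=-y-1-\alpha^2$, and \eqref{ODE0} gives $\beta'=\frac pqy-1-\beta^2$. Hence
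$$z'=-\alpha'\beta-\alpha\beta'=\beta(y-z)-\frac\alpha q(py+qz)\;.$$
By \eqref{linear}, $py+qz=(p-1)(y-x)$, which proves the second identity. The third follows by differentiating \eqref{linear}.

The parity conditions on $a$ and $b$ show that $y$ and $z$ are smooth on $[0,\ell]$, and so is $x$ by \eqref{linear}. The identities just proved then show that $A_1$ and $A_2$ are bounded. By \eqref{nabla}, $h^a$ and $\nabla h^a$ are bounded on the complement of the submanifolds $\{t=0\}$ and $\{t=\ell\}$. These have codimension at least three, so cutting off near them shows that $h^a\in H^1$.
\end{proof}

All first derivatives of $h^a$ are thus combinations of $A_1$ and $A_2$ with constant coefficients. This lets us find the sign of $Q(h^a,h^a)$ without any estimate on $a$ or $b$.

\begin{proposition}\label{propsquares}
On any doubly warped Einstein manifold,
$$Q(h^a,h^a)=-\int_M\frac{q-1}{q}\big((p-1)A_1+qA_2\big)^2+(4p-2)A_1^2+4qA_2^2\;.$$
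This is strictly negative unless $g$ is one of the standard solutions of Example \ref{standard}.
\end{proposition}
\begin{proof}
Put $C=(p-1)A_1+qA_2$. By Lemma \ref{lembianchi},
$$y'=-C\;,\qquad x'-2A_1=0\;,\qquad z'-2A_2=-\frac Cq\;,\qquad y'+pA_1+qA_2=A_1\;.$$
The integrand in Lemma \ref{lemQ1}, with $(u,v,w)=(y,x,z)$, is therefore
$$-C^2+\frac{C^2}q-4pA_1^2-4qA_2^2+2A_1^2\;,$$
which proves the formula.

Suppose that $Q(h^a,h^a)=0$. Then $A_1=A_2=0$, so $x$, $y$ and $z$ are constant. Since $\alpha\neq0$ near $t=0$, we have $y=x$. If $\beta\equiv0$, then $b$ is constant, \eqref{ODE0} gives $a''=-\frac{n-1}pa$, and $g$ is the product metric. Otherwise $y=z$ as well, and \eqref{linear} forces $x=y=z=0$. Then $a=\sin t$ and $\beta=-\tan t$, so $b=b(0)\cos t$. Hence $F$ collapses at $\ell=\pi/2$. Smoothness there makes $F$ the unit sphere and $b(0)=1$, so $g$ is round.
\end{proof}

We can now prove the conjecture.

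\begin{theorem}\label{thmGHP}
Let $(M,g)$ be a doubly warped Einstein manifold which is neither the round sphere nor the Riemannian product of a round $S^{p+1}$ with $F$. Then $\Delta_L$ has a negative eigenvalue on TT tensors. If $F=S^q$, the eigentensor can be chosen $G$-invariant.
\end{theorem}
\begin{proof}
By Proposition \ref{propsquares}, $Q(h^a,h^a)<0$. By Lemma \ref{lemTT} $(i)$ and its proof, some spectral component of $h^a$ is a negative mode. If $F=S^q$, then $h^a$ is invariant, and so are its spectral components.
\end{proof}

The theorem covers Böhm's inhomogeneous metrics on spheres and products of spheres, as well as the examples of \cite{NW25,BH26,Wan26,Hua26}. Since Böhm's metrics have $n\leq9$, we also obtain

\begin{corollary}
Every inhomogeneous Böhm metric on $S^{p+q+1}$ or $S^{p+1}\times S^q$ satisfies the Gibbons--Hartnoll criterion for instability of the associated Schwarzschild--Tangherlini black hole.
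\end{corollary}

\section{Outlook}
Our estimates leave room for improvement in two directions.

\begin{itemize}
\item \textbf{The number of negative modes.}
\end{itemize}
Consider an inhomogeneous metric \eqref{dw} with $j$ umbilic orbits. By Theorems \ref{thmcount} and \ref{thmGHP}, it has at least one and at most $j$ independent invariant negative modes. Verger's theorem suggests that the upper bound is closer to the truth, but our argument does not control the eigenvalues in $[0,n)$.

\begin{question}
Is the number of invariant eigenvalues of \eqref{problem} in $[0,n)$ bounded in terms of $n$ alone?
\end{question}

\begin{itemize}
\item \textbf{Arbitrary bases.}
\end{itemize}
For a general warped product, the weight $\Delta\log f$ in Proposition \ref{propwarped} has mean zero, and we only used its maximum. The sum of squares in Proposition \ref{propsquares} relies on the special form of the base.

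\begin{question}
Does every closed Einstein warped product with non-constant warping function have a negative mode?
\end{question}

\appendix
\section{Umbilic Einstein hypersurfaces}\label{appendix}
We prove the case of Koiso's theorem used in Lemma \ref{lemE}.

\begin{lemma}[cf. \cite{Koi81}]
If $(M,g)$ contains a totally umbilic hypersurface $\Sigma$ with $E_\Sigma\equiv0$, then $g$ has constant curvature.
\end{lemma}
\begin{proof}
We may replace $\Sigma$ by a connected open subset with a unit normal. The pull-back of $g$ by the normal exponential map $\R\times\Sigma\to M$ has the form $dt^2+g_t$, with $g_0=g_\Sigma$ and $g_0'=2\kappa g_\Sigma$. Einstein metrics are real analytic \cite{DK81}, and $g_t$ is given by inner products of Jacobi fields along normal geodesics. Hence $g_t$ is analytic in $t\in\R$ at each point of $\Sigma$.

For small $t$, the tangential Einstein equations read
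$$\tfrac12g_t''=\Ric(g_t)+\tfrac12g_t'g_t^{-1}g_t'-\tfrac14\tr(g_t^{-1}g_t')\,g_t'-(n-1)g_t\;.$$
They determine the Taylor series of $g_t$ from $g_0$ and $g_0'$. Let $\rho=\cos t+\kappa\sin t$. By \eqref{gauss}, $\Ric_\Sigma=(n-2)(\rho^2+\rho'^2)g_\Sigma$, so $\rho^2g_\Sigma$ is a solution with the same initial data. Thus $g_t=\rho^2g_\Sigma$ for all $t$.

Up to the first zero of $\rho$, the normal exponential map is therefore a local isometry from $dt^2+\rho^2g_\Sigma$ to $g$. A plane of curvature $K$ in $\Sigma$ gives a plane of curvature $1+(K-1-\kappa^2)/\rho^2$ in $M$. This stays bounded as $\rho\to0$, so $K=1+\kappa^2$. It follows that $g$ has constant curvature $1$ on an open set, and hence everywhere by analyticity.
\end{proof}

\end{document}
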